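# Simplices of nearly minimum span in families of Erdős–Ko–Rado size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k>d\ge2$ and $n\ge (d+1)k/d$. Wu and Feng proved that every family of at least $\binom{n-1}{k-1}$ $k$-subsets of $[n]$, other than a full star, contains a $d$-simplex whose union has at most $2k$ points. We replace $2k$ by $\min\{2k,\frac{d+1}{d}k+C_d\log n\}$ for all these parameters. The main term is best possible, and the order of the second term is best possible when $n\ge k^{1+\varepsilon}$. The simplex we find is strong, so the Mubayi–Ramadurai strong simplex conjecture also follows in its full range.

## 1. Introduction

Throughout, $k>d\ge2$ and $n\ge(d+1)k/d$, and logarithms are natural. A *full star* is the family of all $k$-subsets of $[n]$ containing a fixed point.

A *$d$-simplex* consists of sets $F_0,\dots,F_d$ with empty intersection, any $d$ of which have a common point. A *strong $d$-simplex* has one further set, its *centre*, which contains a point of $\bigcap_{j\ne i}F_j$ for every $i$. We call such points *witnesses*. The *span* of a configuration is the size of the union of all its sets, including the centre if there is one.

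Any $d+1$ sets of size $k$ with empty intersection have span at least $\frac{d+1}{d}k$, because each point lies in at most $d$ of them.

### Previous results

Let $\mathcal F\subseteq\binom{[n]}k$ have at least $\binom{n-1}{k-1}$ members and not be a full star.

* Huang [10] proved the Erdős–Chvátal conjecture: $\mathcal F$ contains a $d$-simplex. The case $d=2$ is due to Mubayi and Verstraëte [16].
* Wu and Feng [18] proved the Keevash–Mubayi conjecture [12]: $\mathcal F$ contains a $d$-simplex of span at most $2k$. Currier [3] had proved this for $d\ge3$ and $n\ge2k-d+2$.
* The question of how small the span can be made goes back to Katona; see [7, 13]. Frankl and Füredi [7] showed that $2k$ cannot be lowered when $k\le c\log n$. Lifshitz [13] obtained span $(\frac{d+1}{d}+\zeta)k$ when $k\ge\zeta n$ and $n\ge n_0(d,\zeta)$. He noted that spans below $2k$ might be attainable as soon as $k\ge C\log n$.
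* Mubayi and Ramadurai [15] conjectured that $\mathcal F$ contains a strong $d$-simplex. This was proved for $k=d+1$ by Feng and Liu [4], and for fixed $k\ge d+2$ and large $n$ by Jiang, Pikhurko and Yilma [11].

### New results

**Theorem 1.** *For every $d\ge2$ there is a constant $C_d$ with the following property. Let $k>d$ and $n\ge(d+1)k/d$. If $\mathcal F\subseteq\binom{[n]}k$ has at least $\binom{n-1}{k-1}$ members and is not a full star, then $\mathcal F$ contains a strong $d$-simplex of span at most*
$$\min\Big\{2k,\ \frac{d+1}{d}\,k+C_d\log n\Big\}.$$

This contains the theorem of Wu and Feng for all parameters, and lowers its span bound once $k$ exceeds a constant (depending on $d$) times $\log n$. Compared with Lifshitz's theorem, it removes the hypothesis $k\ge\zeta n$ and replaces the error $\zeta k$ by $O_d(\log n)$.

A variant of the Frankl–Füredi construction shows that a logarithmic term is necessary.

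**Proposition 2.** *Let $m=\min\{k,\lfloor\log(n/k)\rfloor\}$. There is a family of more than $\binom{n-1}{k-1}$ $k$-subsets of $[n]$ in which any $d+1$ members with empty intersection have span at least $\frac{d+1}{d}k+\frac{d-1}{d}m$.*

Let $s(n,k,d)$ be the least $s$ such that forbidding $d$-simplices of span at most $s$ forces $|\mathcal F|\le\binom{n-1}{k-1}$. For fixed $d$ and $\varepsilon>0$ and large $n\ge k^{1+\varepsilon}$, the two results give
$$s(n,k,d)=\frac{d+1}{d}\,k+\Theta\big(\min\{k,\log n\}\big).$$
They also show that, for fixed $d$ and $k\to\infty$, we have $s(n,k,d)=(\frac{d+1}{d}+o(1))k$ if and only if $\log n=o(k)$. For $n=k^{1+o(1)}$, a gap between $\log(n/k)$ and $\log n$ remains in the second term.

Section 3 proves the bound $2k$. It builds on the arguments of Currier and of Wu and Feng, whose configurations are already strong simplices in much of the range. The main new work is the logarithmic bound, proved in Sections 4–7. Section 8 proves Proposition 2.

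## 2. Preliminaries

Put $r=n-k$. Then $r\ge k/d>1$, so $r\ge2$. We write $F-x+y$ for $(F\setminus\{x\})\cup\{y\}$. For a uniform family $\mathcal H$, we write $\overline{\mathcal H}$ for the family of sets of the same size that are not in $\mathcal H$.

A full star has $\binom{n-2}{k-1}\ge2$ members outside any other full star. Hence a family with more than $\binom{n-1}{k-1}$ members has a subfamily of exactly that size which is not a full star. In proving Theorem 1 we may therefore assume that
$$|\mathcal F|=\binom{n-1}{k-1}\quad\text{and }\mathcal F\text{ is not a full star}.$$
So $\mathcal F$ has density $k/n$, and $k|\overline{\mathcal F}|=r|\mathcal F|$.

Give the real functions on $\binom{[n]}j$ the inner product $\mathbb E[fg]$. They have the standard orthogonal decomposition $U_0\oplus\dots\oplus U_{\min(j,n-j)}$. Here $U_0$ consists of the constants, and $U_0\oplus U_1$ consists of the functions $F\mapsto\sum_{i\in F}c_i$. Let $J(n,j,a)$ be the graph in which $j$-sets $F,F'$ are adjacent when $|F\setminus F'|=a$. Its *normalized* eigenvalues are its adjacency eigenvalues divided by its degree. We use three known facts.

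* **(S1)** The Laplacian of $J(n,j,1)$ acts on $U_i$ as multiplication by $i(n+1-i)$ [8, Chapter 6].
* **(S2)** If $n>2j$, the Kneser graph $J(n,j,j)$ has least normalized eigenvalue $-j/(n-j)$, with eigenspace $U_1$ [8, Chapter 6].
* **(S3)** If $1\le a\le\min(j,n-j)$ and $a(n-1)\ge j(n-j)$, the least normalized eigenvalue of $J(n,j,a)$ is $1-\frac{an}{j(n-j)}$ (Brouwer, Cioabă, Ihringer and McGinnis [2, Theorem 3.10]).

Let $\Delta(\mathcal H)$ be the squared distance from $\mathbf 1_{\mathcal H}$ to $U_0\oplus U_1$. We need a weak form of the Friedgut–Kalai–Naor theorem on the slice (compare [5]).

**Lemma 3.** *Suppose $\Delta=\Delta(\mathcal F)\le n^{-6}$. Then there is $x\in[n]$ such that $\mathbf 1_{\mathcal F}$ agrees with $\mathbf 1_{x\in F}$, or with $\mathbf 1_{x\notin F}$, on all but at most a $4\Delta$ fraction of the $k$-sets $F$. The second alternative requires $n=2k$.*

*Proof.* Let $f=\mathbf 1_{\mathcal F}$, and let $L(F)=\sum_{i\in F}c_i$ be its projection on $U_0\oplus U_1$. For $i\ne1$, averaging over the $(k-1)$-sets $T$ avoiding $1$ and $i$ gives
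$$\mathbb E\big(f(T+i)-f(T+1)-(c_i-c_1)\big)^2\le 2\Delta\binom nk\Big/\binom{n-2}{k-1}\le2n\Delta .$$
So each $c_i-c_1$ is within $\sqrt{2n\Delta}$ of an integer $m_i$. Choose $F_0$ with $|f(F_0)-L(F_0)|\le\sqrt\Delta$, and put
$$L'(F)=f(F_0)+\sum_{i\in F}m_i-\sum_{i\in F_0}m_i.$$
Then $L'$ is integer-valued and $|L-L'|\le\sqrt\Delta+2k\sqrt{2n\Delta}\le\frac12$. Therefore $\Pr[f\ne L']\le\Pr[|f-L|\ge\frac12]\le4\Delta$.

Relabel so that $m_1\le\dots\le m_n$. Suppose $m_n+m_{n-1}-m_2-m_1\ge2$. For each $(k-2)$-set $T$ avoiding these four indices, $L'$ lies outside $\{0,1\}$ on $T\cup\{1,2\}$ or on $T\cup\{n-1,n\}$. Then $\Pr[f\ne L']\ge n^{-4}>4\Delta$, a contradiction.

So the $m_i$ are all equal, with at most one exception, which differs from the others by $1$. Thus $L'$ depends on at most one coordinate. Each of its values has probability at least $1/n>4\Delta$, so $L'$ is one of $0$, $1$, $\mathbf 1_{x\in F}$, $\mathbf 1_{x\notin F}$. Its mean differs from $k/n$ by less than $1/n$, which gives the lemma. ∎

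## 3. Strong simplices of span at most $2k$

**Proposition 4.** *$\mathcal F$ contains a strong $d$-simplex of span at most $2k$.*

### 3.1 A cycle lemma

The next lemma refines the cycle argument of Borg and Leader [1], in the spirit of [18, Lemma 2.2]. For $1\le a<r$, put $\omega=(r-1)/2$ if $a=1$, and $\omega=a(1-2/r)$ if $a\ge2$.

**Lemma 5.** *Let $1\le a<r$, and let $\mathcal H$ be a family of $a$-subsets of an $(a+r)$-set. Let $\mathcal I$ consist of the members that meet every member of $\mathcal H$. Let $\mathcal T$ consist of those $T\in\mathcal H\setminus\mathcal I$ for which some point $y\notin T$ lies in every $T'\in\mathcal H$ with $|T'\setminus T|=1$. Then*
$$r|\mathcal I|+\omega|\mathcal T|\le a|\overline{\mathcal H}|.$$

*Proof.* If $a=1$, then $\mathcal I\neq\emptyset$ forces $|\mathcal H|=1$ and $\mathcal T\ne\emptyset$ forces $|\mathcal H|=2$, so the claim is immediate.

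Let $a\ge2$ and $N=a+r$. Fix a cyclic order of the ground set, with consecutive arcs $J_j$ ($j\in\mathbb Z_N$) of length $a$. Call an arc *missing* if it is not in $\mathcal H$. Let $i$ count the arcs in $\mathcal I$, let $m$ count the missing arcs, and let $t$ count the arcs $J_j\in\mathcal T$ with both $J_{j-1}$ and $J_{j+1}$ missing. We claim that
$$ri+at\le am.\tag{1}$$
If $i=0$, this holds because $t\le m$.

Otherwise, assume $J_0\in\mathcal I$. Every other arc in $\mathcal H$ lies in one of the pairs $\{J_{j-a},J_j\}$ with $1\le j<a$. Arcs whose indices differ by $a$ or $a+1$ are disjoint. So the partner of an arc in $\mathcal I$ is missing, and exactly $a-i$ pairs contain no arc of $\mathcal I$. Call these pairs *free*. They contain all $s$ arcs of $\mathcal H\setminus\mathcal I$, together with $z=2(a-i)-s$ missing arcs.

Suppose $J_j$ is counted by $t$ and $0<j<a$. Then $J_{j-1}$ is missing, so $j\ge2$. Its partner $J_{j-1-a}$ is disjoint from $J_j$, so their pair is free. For $-a<j<0$, the same argument applies to $J_{j+1}$. Hence $z\ge t$, and
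$$am-ri=N(a-i)-as\ge 2a(a-i)-as=az\ge at.$$

This proves (1). Now average over all cyclic orders. Given that $T\in\mathcal T$ is an arc, it is counted by $t$ unless its point $y$ is next to it, which has probability $2/r$. ∎

### 3.2 The range $n\ge2k-d+1$

Put $a=k-d$, so that $1\le a<r$. Suppose Proposition 4 fails. For $x\in F\in\mathcal F$, define
$$Y_F(x)=\{y\notin F:F-x+y\in\mathcal F\},\qquad w_F(x)=\frac{r-|Y_F(x)|}{1+|Y_F(x)|}.$$
Let $P_0(F)=\{x\in F:Y_F(x)=\emptyset\}$, and for $y\notin F$ let $P_y(F)=\{x\in F:Y_F(x)=\{y\}\}$. Call $x$ *full* in $F$ if $|Y_F(x)|=r$. Call $F$ *special* if $P_y(F)=F$ for some $y$. We make two observations. The second uses the configuration of [3, Lemma 1].

**(O1)** *If all $k$-subsets of a $(k+1)$-set $Q$ are members, then no member $B$ has $|B\cap Q|=d$.*

Otherwise $B$ and the sets $Q-x$ ($x\in B\cap Q$) form a strong simplex with centre $Q-z$, for any $z\in Q\setminus B$. Its span is $2k+1-d$.

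**(O2)** *If $F,B\in\mathcal F$ and $D=F\cap B$ has size $d$, then $D$ meets $P_0(F)$ or lies in some $P_y(F)$.*

Otherwise we can choose points $y_x\in Y_F(x)$ for $x\in D$, not all equal. Then $B$ and the sets $F-x+y_x$ form a strong simplex with centre $F$ and span at most $2k$.

**Upper bound on the total weight.** A $(k-1)$-set lying in $g\ge1$ members contributes $r+1-g$ to $\sum_F\sum_xw_F(x)$. This is the number of non-members containing it. Thus
$$\sum_{F\in\mathcal F}\sum_{x\in F}w_F(x)\le k|\overline{\mathcal F}|=r|\mathcal F|,\tag{2}$$
with equality only if every $(k-1)$-set lies in a member.

For $D\in\binom Fd$, put $b_F(D)=r$ if no member $B$ has $B\cap F=D$. Otherwise put $b_F(D)=\omega$ if $F$ is special, and $b_F(D)=0$ if it is not. Apply Lemma 5 to each link $\{F\setminus D:D\subseteq F\in\mathcal F\}$ and sum over $D$. This gives $\sum_F\sum_Db_F(D)\le a\binom kd|\overline{\mathcal F}|$.

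With $D$ uniform in $\binom Fd$, define
$$W(F)=\mathbb E\,b_F(D)+\frac dk\sum_{x\in F}w_F(x).$$
Then
$$\sum_{F\in\mathcal F}W(F)\le(a+d)|\overline{\mathcal F}|=r|\mathcal F|.\tag{3}$$

**Special members have $W(F)>r$.** A special member has $W(F)\ge\omega+d(r-1)/2$. This exceeds $r$ if $d,r\ge3$, if $r=2$ and $d\ge4$, or if $d=2$ and $\omega>1$. The remaining cases are
$$(d,k,n)=(2,3,5),\ (3,4,6),\ (2,3,6),\ (2,4,7),\ (2,4,8).$$
In these cases no special member exists. Indeed, if $P_y(F)=F$, then (O1) with $Q=F+y$ gives $\binom{k+1}d\binom{r-1}a$ non-members. When $a=2$, the $k(r-1)$ sets $F-x+z$ with $z\notin Q$ are further non-members. The totals are $6,10,12,18,42$, whereas $|\overline{\mathcal F}|=4,5,10,15,35$.

**Other members have $W(F)\ge r$.** We have
$$r\Pr[D\cap P_0(F)\ne\emptyset]\le\frac dk\sum_{x\in P_0(F)}w_F(x),$$
strictly if $|P_0(F)|\ge2$. If $1\le c=|P_y(F)|\le k-1$, then
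$$r\Pr[D\subseteq P_y(F)]=\frac{rc}k\cdot\frac{\binom{c-1}{d-1}}{\binom{k-1}{d-1}}\le\frac{rc}{k}\cdot\frac a{k-1}\le\frac{c(r-1)}k\le\frac dk\sum_{x\in P_y(F)}w_F(x).$$
Here we used $\frac a{k-1}\le\frac a{a+1}\le\frac{r-1}r$. Together with (O2), these estimates give $W(F)\ge r$.

**The equality case.** By (3), there are no special members and all these estimates are equalities. Hence:

* **(E1)** Every $(k-1)$-set lies in a member.
* **(E2)** For each member $F$ we have $|P_0(F)|\le1$, and every point of $F$ is full or lies in $P_0(F)$ or in some $P_y(F)$.
* **(E3)** If $P_y(F)\ne\emptyset$, then $d=2$, $r=k-1$ and $|P_y(F)|=k-1$.

Let $\mathcal F'$ consist of the members with a full point. By (E2) and (E3), every other member has $\sum_xw_F(x)=r+(k-1)(r-1)/2>r$. So $\mathcal F'\ne\emptyset$ by (2).

Suppose $F\in\mathcal F'$ and $P_y(F)\ne\emptyset$. By (E3), all $k$-subsets of $Q=F+y$ are members, and $|[n]\setminus Q|=k-2$. By (O1), for $u\in Q$ the $(k-1)$-set $([n]\setminus Q)+u$ lies in no member. This contradicts (E1). So for $F\in\mathcal F'$, every point of $F$ is full or lies in $P_0(F)$.

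It follows that any member adjacent in $J(n,k,1)$ to a member of $\mathcal F'$ is itself in $\mathcal F'$. This graph is connected, so some $F\in\mathcal F'$ is adjacent to a non-member. Then $P_0(F)=\{x\}$ for some $x$, and all other points of $F$ are full.

We finish with the exchange argument of [10]. For $u\in F-x$ and $y\notin F$, the set $F'=F-u+y$ lies in $\mathcal F'$. Since $F'-x+u=F-x+y\notin\mathcal F$, we again have $P_0(F')=\{x\}$. Repeating this, every $k$-set containing $x$ is a member. So $\mathcal F$ is a full star, a contradiction.

### 3.3 The range $n\le2k-d$

Here the bound on the span is automatic. We use induction on $d$.

Let $d=2$. The theorem of Mubayi and Verstraëte [16], stated in the introduction, gives a $2$-simplex in $\mathcal F$. Let $t_0,t_1,t_2$ be the sizes of its pairwise intersections. Then $2\le2k-n\le t_i\le r$ and $\sum t_i\ge3k-n\ge r+4$.

The function $t\mapsto\binom{n-t}k$ is convex and decreasing on $\{2,\dots,r\}$. So the number of $k$-sets that avoid at least one of the three intersections is at most
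$$\sum_i\binom{n-t_i}k\le2\binom{n-2}k+1<\binom{n-2}{k-1}+\binom{n-2}{k-2}=|\mathcal F|.$$
The strict inequality holds because $k-2\ge(n-2)/2$. Some member therefore meets all three intersections, and it serves as the centre.

Let $d\ge3$. We follow the induction step of [18]. The complements of the members of $\mathcal F$ form an $r$-uniform family of density $\alpha=k/n$, and $n>2r$. By Lemma 3, its indicator is not in $U_0\oplus U_1$. By (S2), a random pair of disjoint $r$-sets lies in this family with probability strictly greater than
$$\alpha^2-\frac rk\alpha(1-\alpha)=\alpha\,\frac{k-r}k.$$
So for some $X\in\mathcal F$, more than $\frac{k-r}k\binom kr=\binom{k-1}{k-r-1}$ members contain $[n]\setminus X$.

Their traces on $X$ are $(k-r)$-sets. We have $k-r>d-1$ and $k\ge\frac d{d-1}(k-r)$, so by induction the traces contain a strong $(d-1)$-simplex. The corresponding members, together with $X$, form a strong $d$-simplex. Any point outside $X$ is the additional witness. This proves Proposition 4. ∎

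## 4. Families close to a star

In Sections 4–7, $d$ is fixed and $C=C_d$ is sufficiently large. By Proposition 4 we may assume
$$k\ge C\log n,\qquad n\ge\tfrac{d+1}dk+C\log n.\tag{4}$$
Implicit constants depend only on $d$, and never on $C$. It suffices to find a strong simplex of span at most $\frac{d+1}dk+O(\log n)$.

We first prove a hypercontractive estimate by the standard two-function induction (see [17]).

**Lemma 6.** *Let $n\ge3$, $1/n\le p\le1-1/n$, $0<c<1/2$ and $\gamma=1/(4\log n)$. Let $X$ be a finite vector of independent Bernoulli$(p)$ variables. Obtain $X^*$ by replacing each coordinate by the symbol $*$, independently with probability $2c$. If an event $\Gamma$ is determined by $X^*$ and further independent randomness, then for every nonempty set $\mathcal E$ of vectors,*
$$\Pr[\Gamma\mid X\in\mathcal E]\le\left(\frac{\Pr[\Gamma]}{\Pr[X\in\mathcal E]^{1-c}}\right)^{\gamma}.$$

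*Proof.* Define $1<s<q\le4/3$ by $1/q=1-\gamma$ and $1/s=1-(1-c)\gamma$. It suffices to prove that
$$\mathbb E f(X)g(X^*)\le\|f\|_s\|g\|_{1/\gamma}\qquad\text{for all }f,g\ge0,\tag{5}$$
and then take $f=\mathbf 1_{\mathcal E}$ and $g=\Pr[\Gamma\mid X^*]$.

Consider first a single coordinate. Normalize so that $\mathbb Ef=1$; then $f\le n$. Put $\phi_t(u)=u^t-1-t(u-1)$. Comparing second derivatives gives
$$\phi_q\le\frac{q(q-1)}{s(s-1)}\,n^{q-s}\phi_s\quad\text{on }[0,n].$$
Since $q/s=1+c\gamma q$ and $q-s=c\gamma qs$,
$$(1-2c)\frac{q-1}{s-1}n^{q-s}=\frac{1-2c}{1-c}\cdot\frac qs\,n^{q-s}\le(1-c)e^{c/3+4c/9}\le1.$$
Therefore
$$\big\|\mathbb E[f\mid X^*]\big\|_q^q=1+(1-2c)\mathbb E\phi_q(f)\le1+\tfrac qs\mathbb E\phi_s(f)\le(1+\mathbb E\phi_s(f))^{q/s}=\|f\|_s^q.$$
Hölder's inequality now gives (5).

For more coordinates, condition on the last coordinates of $X$ and $X^*$ and use induction. Then apply the one-coordinate case to the functions $x\mapsto\|f(\cdot,x)\|_s$ and $y\mapsto\|g(\cdot,y)\|_{1/\gamma}$. ∎

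**Proposition 7.** *There is $K=K(d)\ge6$ with the following property. If at most $n^{-K}\binom nk$ members of $\mathcal F$ avoid some point $x$, then $\mathcal F$ contains a strong $d$-simplex of span $k+\lceil k/d\rceil$.*

*Proof.* Put $V=[n]-x$ and $a=\lceil k/d\rceil\le r$. Define
$$\mathcal E=\mathcal F\cap\binom Vk,\qquad\mathcal D=\Big\{G\in\binom V{k-1}:G+x\notin\mathcal F\Big\}.$$
Then $|\mathcal D|=|\mathcal E|=\varepsilon\binom nk$ with $0<\varepsilon\le n^{-K}$. For $B\in\mathcal E$, let $\Sigma(B)$ consist of the sets $G\in\binom V{k-1}$ with $|G\cap B|=k-a$. We claim that for some $B\in\mathcal E$, less than a $1/(d+1)$ fraction of $\Sigma(B)$ lies in $\mathcal D$.

Put $c=1/(20d)$. Take independent random sets $X,W,S'\subseteq V$, which contain each point independently with probabilities $k/(n-1)$, $2c$ and $(a-1)/(r-1)$ respectively. Put $S=W\cap S'$, and take an independent uniformly random order of $V$.

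For $0\le i,j<n$, let $G_{ij}$ consist of $S$, the first $i$ points of $X\setminus W$, and the first $j$ points of $V\setminus(X\cup W)$. If fewer points are available, take all of them. Let $\Gamma$ be the event that some $G_{ij}$ lies in $\mathcal D$.

The law of each $G_{ij}$ is invariant under permutations of $V$. Hence
$$\Pr[\Gamma]\le n^2|\mathcal D|\Big/\binom{n-1}{k-1}\le n^3\varepsilon.$$
Since $k$ is the most likely value of $|X|$, we have $\Pr[X\in\mathcal E]\ge\varepsilon/n$. The event $\Gamma$ does not depend on the coordinates of $X$ in $W$. So for large $K=K(d)$, Lemma 6 gives
$$\Pr[\Gamma\mid X\in\mathcal E]\le(n^4\varepsilon^c)^\gamma\le e^{1-cK/4}<\frac1{2(d+1)}.\tag{6}$$

Now condition on $X=B\in\mathcal E$, and consider the inequalities
$$|S\cap B|\le k-a,\quad |(W\setminus S)\cap B|\le a,\quad |S\setminus B|\le a-1,\quad|(W\setminus S)\setminus B|\le r-a.$$
The left sides have expectations at most $2ck$, $2ck$, $2c(a-1)$ and $2c(r-a)$. Since $k-a\ge k/3$, Markov's inequality shows that all four hold with probability at least $1-2c(d+5)>1/2$.

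When they hold, take $i=k-a-|S\cap B|$ and $j=a-1-|S\setminus B|$. Then $G_{ij}\in\Sigma(B)$. By symmetry under permutations of $B$ and of $V\setminus B$, this set is conditionally uniform on $\Sigma(B)$. If the claim were false, we would have $\Pr[\Gamma\mid X=B]\ge\frac1{2(d+1)}$ for every $B\in\mathcal E$, contrary to (6).

Fix $B$ as in the claim. Choose distinct $z_1,\dots,z_d\in B$, and put $B'=B\setminus\{z_1,\dots,z_d\}$. Since $a\le k-d\le d(a-1)$, there are $a$-sets $A_1,\dots,A_d$ covering $B$ with $z_i\in A_i\subseteq B'+z_i$, and there is an $a$-set $A_0\subseteq B'$. Choose an $(a-1)$-set $Y\subseteq V\setminus B$, and put $G_i=(B\setminus A_i)\cup Y$ for $0\le i\le d$.

Apply uniformly random permutations of $B$ and of $V\setminus B$ to this configuration. Each $G_i$ becomes uniform on $\Sigma(B)$, so for some choice no $G_i$ lies in $\mathcal D$. Then $B,G_1+x,\dots,G_d+x$ form a strong simplex in $\mathcal F$, with centre $G_0+x$ and witnesses $x,z_1,\dots,z_d$. Its span is $k+a$. ∎

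## 5. Upper shadows of the remaining families

From now on, assume that the hypothesis of Proposition 7 fails for every $x$. Put $\eta=n^{-K-2}$. Call a set *good* if it contains a member of $\mathcal F$, and let $\alpha_j$ be the fraction of $j$-sets that are good.

**Lemma 8.** *For $k<j\le n$ we have $1-\alpha_j\le(1-\eta)(1-j/n)$.*

*Proof.* Let $k\le j<n$, and let $\mathcal H$ be the family of good $j$-sets. By (S1), the number of edges of $J(n,j,1)$ leaving $\mathcal H$ is at least
$$\binom nj\big(n\alpha_j(1-\alpha_j)+(n-2)\Delta(\mathcal H)\big).$$
Each such edge lies in a unique $(j+1)$-set, which is good. A good $(j+1)$-set containing $g$ members of $\mathcal H$ contains $g(j+1-g)\le j(j+1-g)$ such edges. Summing, the number of edges is at most $j(n-j)\binom nj(\alpha_{j+1}-\alpha_j)$. Therefore
$$\alpha_{j+1}\ge\alpha_j+\frac{n\alpha_j(1-\alpha_j)+(n-2)\Delta(\mathcal H)}{j(n-j)}.\tag{7}$$

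We first show that $\alpha_{k+1}\ge\frac{k+1}n+\eta$. If $\Delta(\mathcal F)>n^{-K-1}$, this follows from (7) with $j=k$.

Otherwise Lemma 3 applies, and our assumption excludes its first alternative. So for some $x$, all but at most $n^{-K}\binom nk$ of the $k$-sets avoiding $x$ are members. Every $(k+1)$-set contains a $k$-set avoiding $x$. Hence $\alpha_{k+1}\ge1-(k+1)n^{-K}\ge\frac{k+1}n+\eta$.

This proves the lemma for $j=k+1$. Whenever $\alpha_j\ge j/n$, inequality (7) gives $1-\alpha_{j+1}\le(1-\alpha_j)\frac{n-j-1}{n-j}$. The lemma follows by induction. ∎

## 6. The case $k>(1-1/d)n$

Here we use a Hoffman-type argument (compare [6]). Let $\ell$ be the multiple of $d$ with $k<\ell\le k+d$, and put $a=\ell/d$. By (4), $(d+1)a\le n$.

Choose disjoint $a$-sets $Z_0,\dots,Z_d$ uniformly at random, with union $Z$. Put $H_i=Z\setminus Z_i$, and let $\xi$ be the number of the $H_i$ that are not good.

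The pair $(H_0,H_1)$ is a uniformly random edge of $J(n,\ell,a)$. Since $d(n-\ell)\le n-1$, fact (S3) applies. With Lemma 8 it gives
$$\Pr[H_0\text{ is good and }H_1\text{ is not}]\le\frac{n}{d(n-\ell)}\,\alpha_\ell(1-\alpha_\ell)\le\frac{(1-\eta)\alpha_\ell}d.$$
Thus $\mathbb E[\xi(d+1-\xi)]\le(d+1)(1-\eta)\alpha_\ell$, while $\mathbb E[d+1-\xi]=(d+1)\alpha_\ell$. Since $(d+1)\mathbf 1_{\xi=0}\ge(1-\xi)(d+1-\xi)$, we obtain
$$\Pr[\xi=0]\ge\eta\alpha_\ell\ge\eta/2.$$

Fix $Z$ for which the conditional probability of $\xi=0$ is at least $\eta/2$, and fix a partition of $Z$ with $\xi=0$. The number of good $\ell$-subsets of $Z$ is at least
$$\frac\eta2\binom{(d+1)a}a\ge\frac\eta2\,2^{k/d}.$$

An $\ell$-set $H\subseteq Z$ is determined by $H\cap Z_i$ and $Z\setminus(H\cup Z_i)$, and these two sets have equal size. So only $n^{O(1)}$ such sets $H$ satisfy $|H\cap Z_i|\le d(d+1)$ for some $i$. By (4), there is a good $\ell$-set $H\subseteq Z$ with $|H\cap Z_i|>d(d+1)$ for all $i$.

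Shrink each of $H,H_0,\dots,H_d$ to a member of $\mathcal F$ by deleting at most $d$ points. For each $i$, some point of $H\cap Z_i$ survives in $H$ and in every $H_j$ with $j\ne i$. We obtain a strong simplex of span at most $|Z|\le\frac{d+1}dk+d+1$.

## 7. The case $k\le(1-1/d)n$

Put
$$p=\frac kn,\qquad\tau=\frac d{d+1},\qquad\rho=\frac1{d+1},\qquad\delta=\frac1{3d(d+1)},\qquad\theta=\frac{\rho\eta}3.$$
Then $p\le\tau-3\delta$.

Identify subsets of $[n]$ with binary words of length $n$, and let $\mu_p$ be the product measure of bias $p$. For a distribution $\nu$ and a word $u$, write $\nu(u)$ for the probability of having prefix $u$. Call $\nu$ *admissible* if $\nu(u1)\le\tau\nu(u)$ for every word $u$ of length less than $n$. The admissible distributions form a compact convex set.

We will find an admissible distribution under which, with probability greater than $\tau$, the sample is good and has polynomially bounded likelihood ratio against $\mu_p$. We then couple $d+1$ samples. Admissibility keeps their intersection empty, and the likelihood bound keeps their union small.

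### 7.1 An admissible distribution

Let $m=\lceil\delta^{-2}\log((n+1)/\theta)\rceil=O(\log n)$. By (4), $m+1\le\min\{\delta n,k,r/2\}$. Choose a uniformly random $(k+m+1)$-subset $\widetilde X$ of $[n+m]$, and let $\mu$ be the law of $X=\widetilde X\cap[n]$. We always have $k+1\le|X|\le k+m+1$.

For a prefix $u$ of length $v\le n$ with $\mu(u)>0$, put
$$\pi(u)=\frac{k+m+1-(\text{number of ones in }u)}{n+m-v}.$$
This is the conditional probability that $v+1\in\widetilde X$. For the empty word it equals $\bar\pi=\frac{k+m+1}{n+m}\le\tau-2\delta$.

Call a set in the support of $\mu$ *balanced* if $\pi(u)\le\tau-\delta$ for each of its prefixes $u$. For each fixed length, $\pi(u)$ is the mean of a sample of size at least $m$, drawn without replacement from a $0/1$ population of mean $\bar\pi$. Hoeffding's inequality [9] therefore gives
$$\Pr[X\text{ is not balanced}]\le(n+1)e^{-2\delta^2m}\le\theta.\tag{8}$$

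**Lemma 9.** *If $\mathcal A$ is a family of balanced sets with $\mu(\mathcal A)\ge\bar\pi+\theta$, then some admissible $\nu$ has $\nu(\mathcal A)\ge\tau+\rho\theta$.*

*Proof.* Define $V(u)=\mathbf 1_{\mathcal A}(u)$ for words of length $n$. For shorter words, put
$$V(u)=\rho V(u0)+\tau\max\{V(u0),V(u1)\}.$$
Generate a word as follows. After the prefix $u$, if $V(u1)>V(u0)$, write $1$ with probability $\tau$ and $0$ with probability $\rho$. Otherwise write $0$. The resulting distribution $\nu$ is admissible, and $\nu(\mathcal A)=V(\emptyset)$.

For $z,\pi\in[0,1]$, define
$$\Phi(z,\pi)=\pi+(1-\pi)\frac{(z-\tau)_+}\rho-\pi\frac{(\tau-z)_+}\tau,$$
where $t_+=\max\{t,0\}$. This function is nondecreasing in $z$, with $\Phi(0,\pi)=0$ and $\Phi(1,\pi)=1$. We prove by backward induction that, whenever $\mu(u)>0$,
$$\mu(\mathcal A\mid u)\le\Phi(V(u),\pi(u)).\tag{9}$$
At the empty word this gives $\bar\pi+\theta\le\bar\pi+(V(\emptyset)-\tau)_+/\rho$, which proves the lemma.

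Inequality (9) is clear if $u$ has length $n$, or if $u$ is not a prefix of a member of $\mathcal A$. If $\pi(u)=0$, it follows from the inequality for $u0$, since $V(u)\ge V(u0)$.

In the remaining case, write $\pi=\pi(u)$ and $\pi_j=\pi(uj)$. Then $0<\pi\le\tau-\delta$, so $\pi_1\le\pi_0\le\pi+1/m\le\tau$. The formula for $\pi(\cdot)$ gives
$$\sigma:=\pi(1-\pi_1)=(1-\pi)\pi_0,\qquad\text{and hence}\qquad\rho\pi\le\sigma\le\tau(1-\pi).$$

Put $z_0=V(u0)$ and $z_1=\max\{V(u0),V(u1)\}$, so that $V(u)=\rho z_0+\tau z_1$. Put $x_j=(z_j-\tau)_+/\rho$ and $y_j=(\tau-z_j)_+/\tau$. By induction and monotonicity, $\mu(\mathcal A\mid u)$ is at most
$$\begin{aligned}R&:=\pi\Phi(z_1,\pi_1)+(1-\pi)\Phi(z_0,\pi_0)\\&=\pi+\sigma x_1+(1-\pi-\sigma)x_0-(\pi-\sigma)y_1-\sigma y_0.\end{aligned}$$
There are three cases.

* If $z_0\ge\tau$, then $y_0=y_1=0$ and $x_1\ge x_0$. So $R\le\pi+(1-\pi)(\tau x_1+\rho x_0)=\Phi(V(u),\pi)$.
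* If $z_1\le\tau$, then $x_0=x_1=0$ and $y_0\ge y_1$. So $R\le\pi-\pi(\tau y_1+\rho y_0)=\Phi(V(u),\pi)$.
* If $z_0<\tau<z_1$, put $t=x_1-y_0$. Then $R=\pi+\sigma t$ and $V(u)-\tau=\rho\tau t$. For $t\ge0$ we have $\Phi(V(u),\pi)=\pi+\tau(1-\pi)t\ge R$. For $t<0$ we have $\Phi(V(u),\pi)=\pi+\rho\pi t\ge R$.

This proves (9). ∎

**Lemma 10.** *There are an admissible distribution $\nu$ and a family $\mathcal B$ of good sets, each of size at most $k+m+1$, such that*
$$\nu(\mathcal B)\ge\tau+\rho\theta/2\qquad\text{and}\qquad\nu(X)\le n^{O(1)}\mu_p(X)\ \text{ for all }X\in\mathcal B.$$

*Proof.* Let $\mathcal H$ be the family of balanced good sets. Under $\mu$, the set $X$ is uniform given its size, and $\mathbb E|X|=\bar\pi n$. By Lemma 8 and (8),
$$\mu(\mathcal H)\ge\bar\pi+\eta(1-\bar\pi)-\theta\ge\bar\pi+2\theta.$$

Put $T=2/(\rho\theta^2)$ and $\chi(z)=\int_0^z(1-t/T)_+\,dt$. Choose an admissible $\nu$ that maximizes
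$$\sum_{X\in\mathcal H}\mu(X)\chi(z_X),\qquad\text{where }z_X=\nu(X)/\mu(X).$$
Let $\mathcal A=\{X\in\mathcal H:z_X\le1/\theta\}$ and $\mathcal B=\{X\in\mathcal H:z_X\le T\}$. Then $\mu(\mathcal H\setminus\mathcal A)\le\theta$. So Lemma 9 gives an admissible $\nu'$ with $\nu'(\mathcal A)\ge\tau+\rho\theta$.

The derivative of the objective at $\nu$ in the direction $\nu'-\nu$ is nonpositive. Therefore
$$\nu(\mathcal B)\ge\sum_{X\in\mathcal H}\chi'(z_X)\nu(X)\ge\sum_{X\in\mathcal H}\chi'(z_X)\nu'(X)\ge\Big(1-\frac1{\theta T}\Big)\nu'(\mathcal A)\ge\tau+\frac{\rho\theta}2.$$

It remains to compare $\mu$ with $\mu_p$. Let $b_j=\Pr[\mathrm{Bin}(n,p)=j]$. Then $b_k\ge1/(n+1)$, and
$$\frac{b_{j+1}}{b_j}=\frac{(n-j)k}{(j+1)r}\ge\frac14\qquad(k\le j\le k+m).$$
So every $X\in\mathcal B$ satisfies
$$\nu(X)\le T\binom n{|X|}^{-1}\le T(n+1)4^{m+1}\mu_p(X)=n^{O(1)}\mu_p(X).\qquad∎$$

### 7.2 Coupling one coordinate

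Let $I=\{0,\dots,d\}\cup\{\star\}$. The index $\star$ will produce the centre. A pattern $\xi\in\{0,1\}^I$ is *wasteful* if it is nonzero and $\xi_0+\dots+\xi_d<d$. For $0\le i\le d$, it is an *$i$-witness* if $\xi_i$ is its only zero.

**Lemma 11.** *Let $p_0,\dots,p_d\in[0,\tau]$ and $p_\star\in[0,1]$, and put $h=\sum_{i\in I}(\sqrt{p_i}-\sqrt p)^2$. There is a random pattern $\xi$, with $\Pr[\xi_i=1]=p_i$ for all $i\in I$, such that:*

1. *$\xi_0,\dots,\xi_d$ are never all equal to $1$;*
2. *$\xi$ is wasteful with probability $O(h)$;*
3. *for each $0\le i\le d$, $\xi$ is an $i$-witness with probability at least $p/(4d)-O(h)$.*

*Proof.* Suppose first that $|p_i-p|>p/(4d)$ for some $i\in I$. Then $p=O(h)$. Since $p_j\le2p+2h$, also $p_j=O(h)$ for every $j\in I$.

Choose $J\in\{0,\dots,d\}$ uniformly and put $\xi_J=0$. For the other $j\in\{0,\dots,d\}$, put $\xi_j=1$ independently with probability $p_j/\tau$. Choose $\xi_\star$ independently with mean $p_\star$. The marginals are correct and (1) holds. The pattern is nonzero with probability $O(h)$, which gives (2). Statement (3) is trivial because $p=O(h)$.

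Now suppose that $|p_i-p|\le p/(4d)$ for all $i\in I$. Put
$$P=\frac1d\sum_{j=0}^dp_j\le1,\qquad t_i=P-p_i\quad(0\le i\le d).$$
Then $\sum_it_i=P$, and
$$t_i=\frac1d\Big(\sum_{0\le j\le d,\ j\ne i}p_j-(d-1)p_i\Big)\ge\frac pd\Big(1-\frac{2d-1}{4d}\Big)\ge\frac p{2d}.$$
Also
$$p_\star\le\Big(1+\frac1{4d}\Big)p\le\frac{d+1}d\Big(1-\frac1{4d}\Big)p\le P\le\frac{27}{16}p\le2p_\star.$$

With probability $1-P$, take the zero pattern. For each $0\le i\le d$, with probability $t_i$, put $\xi_i=0$, put $\xi_j=1$ for the other $j\in\{0,\dots,d\}$, and put $\xi_\star=1$ with conditional probability $p_\star/P$. The marginals are correct and (1) holds. The pattern is never wasteful, and it is an $i$-witness with probability $t_ip_\star/P\ge p/(4d)$. ∎

### 7.3 Coupling all coordinates

We couple the coordinates one at a time, as in Marton's method [14]. Let $\nu_0=\dots=\nu_d=\nu$ and $\mathcal B$ be as in Lemma 10. Let $\nu_\star$ be the uniform distribution on $\mathcal F$. It satisfies $\nu_\star(X)\le n(n+1)\mu_p(X)$ for all $X$.

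Generate sets $X_i$ ($i\in I$) as follows. At step $v\in[n]$, let $p_{i,v}$ be the conditional probability under $\nu_i$ of including $v$, given $X_i\cap[v-1]$. Choose the pattern at $v$ by Lemma 11, and write $h_v$ for the corresponding value of $h$.

Each $X_i$ has law $\nu_i$, and $X_0\cap\dots\cap X_d=\emptyset$ always. By the union bound, the event $\Omega$ that $X_0,\dots,X_d$ all lie in $\mathcal B$ satisfies
$$\Pr[\Omega]\ge1-(d+1)(\rho-\rho\theta/2)=\theta/2.$$

Let $N$ count the wasteful steps, and let $N_i$ count the $i$-witness steps. Let $Q$ and $Q_i$ be the sums over $v$ of the respective conditional probabilities, given the earlier steps. Consider the following $2d+4$ nonnegative random variables:
$$\sqrt{\frac{\mu_p(X_i)}{\nu_i(X_i)}}\,\exp\Big(\frac12\sum_v(\sqrt{p_{i,v}}-\sqrt p)^2\Big)\quad(i\in I),$$
$$e^{N-2Q},\qquad e^{Q_i/2-N_i}\quad(0\le i\le d).$$
Each is a product over $v$ of factors with conditional expectation at most $1$. This follows from the inequalities, valid for $t\in[0,1]$,
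$$\sqrt{pt}+\sqrt{(1-p)(1-t)}\le1-\tfrac12(\sqrt t-\sqrt p)^2,$$
$$1+(e-1)t\le e^{2t},\qquad1-(1-e^{-1})t\le e^{-t/2}.$$
So their sum has expectation at most $2d+4$. Hence there is an outcome in $\Omega$ at which all of them are at most $(4d+8)/\theta=n^{O(1)}$.

Fix such an outcome. Since $\nu_i(X_i)\le n^{O(1)}\mu_p(X_i)$ for every $i\in I$, the first $d+2$ variables give $\sum_vh_v=O(\log n)$. Lemma 11 then gives $Q=O(\log n)$ and $Q_i\ge k/(4d)-O(\log n)$. The remaining variables give
$$N=O(\log n),\qquad N_i\ge\frac k{8d}-O(\log n)>(d+1)(m+1),$$
where the last inequality uses (4).

Every non-wasteful point of $\bigcup_{i\in I}X_i$ lies in exactly $d$ of $X_0,\dots,X_d$. Therefore
$$\Big|\bigcup_{i\in I}X_i\Big|\le\frac{d+1}d(k+m+1)+N=\frac{d+1}dk+O(\log n).$$

Shrink each of $X_0,\dots,X_d$ to a member of $\mathcal F$ by deleting at most $m+1$ points. For every $i$, some $i$-witness survives. These members, with centre $X_\star\in\mathcal F$, form a strong $d$-simplex of the required span. This completes the proof of Theorem 1. ∎

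## 8. Proof of Proposition 2

If $m=0$, take all $k$-sets.

Otherwise give each point of $[n]$ an independent uniformly random label from $[k]$. Take the $k$-sets that contain exactly one point of each of the labels $1,\dots,m$. With the convention $0^0=1$, a given $k$-set is taken with probability
$$\frac{k!}{(k-m)!}\cdot\frac{(k-m)^{k-m}}{k^k}=\prod_{j=k-m+1}^k\Big(1-\frac1j\Big)^{j-1}>e^{-m}\ge\frac kn.$$
So some labelling gives a family with more than $\binom{n-1}{k-1}$ members.

Consider $d+1$ members with empty intersection. Their union contains at least two points of each label $1,\dots,m$. Each member has $k-m$ further points, and each such point lies in at most $d$ of the members. The span is therefore at least
$$2m+\frac{d+1}d(k-m)=\frac{d+1}dk+\frac{d-1}dm.\qquad∎$$

## References

1. P. Borg and I. Leader, Multiple cross-intersecting families of signed sets, *J. Combin. Theory Ser. A* 117 (2010), 583–588.
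2. A. E. Brouwer, S. M. Cioabă, F. Ihringer and M. McGinnis, The smallest eigenvalues of Hamming graphs, Johnson graphs and other distance-regular graphs with classical parameters, *J. Combin. Theory Ser. B* 133 (2018), 88–121.
3. G. Currier, New results on simplex-clusters in set systems, *Combinatorica* 41 (2021), 495–506.
4. M. Feng and X. J. Liu, Note on set systems without a strong simplex, *Discrete Math.* 310 (2010), 1645–1647.
5. Y. Filmus, Friedgut–Kalai–Naor theorem for slices of the Boolean cube, *Chicago J. Theoret. Comput. Sci.* (2016).
6. Y. Filmus, K. Golubev and N. Lifshitz, High dimensional Hoffman bound and applications in extremal combinatorics, *Algebr. Comb.* 4 (2021).
7. P. Frankl and Z. Füredi, A new generalization of the Erdős–Ko–Rado theorem, *Combinatorica* 3 (1983), 341–349.
8. C. Godsil and K. Meagher, *Erdős–Ko–Rado Theorems: Algebraic Approaches*, Cambridge University Press, 2015.
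9. W. Hoeffding, Probability inequalities for sums of bounded random variables, *J. Amer. Statist. Assoc.* 58 (1963), 13–30.
10. J. Huang, The Erdős–Chvátal simplex conjecture, arXiv:2609.14470 (2026).
11. T. Jiang, O. Pikhurko and Z. Yilma, Set systems without a strong simplex, *SIAM J. Discrete Math.* 24 (2010).
12. P. Keevash and D. Mubayi, Set systems without a simplex or a cluster, *Combinatorica* 30 (2010), 175–200.
13. N. Lifshitz, On set systems without a simplex-cluster and the junta method, *J. Combin. Theory Ser. A* 170 (2020), 105139.
14. K. Marton, A simple proof of the blowing-up lemma, *IEEE Trans. Inform. Theory* 32 (1986), 445–446.
15. D. Mubayi and R. Ramadurai, Simplex stability, *Combin. Probab. Comput.* 18 (2009), 441–454.
16. D. Mubayi and J. Verstraëte, Proof of a conjecture of Erdős on triangles in set-systems, *Combinatorica* 25 (2005), 599–614.
17. R. O'Donnell, *Analysis of Boolean Functions*, Cambridge University Press, 2014.
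18. Y. Wu and L. Feng, The Keevash–Mubayi simplex-cluster conjecture, arXiv:2610.08567 (2026).
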